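\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
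\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Qp}{Q_{+}}

\title{Sharp Interface Limit of a Stokes/Cahn--Hilliard System:
A Short Proof of the Convergence Result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abels and Marquardt showed that well-prepared solutions of a
Stokes/Cahn--Hilliard system in a planar domain converge for short times to a
Stokes/Mullins--Sekerka flow, with error estimates of arbitrarily high order. We
give a short proof of their theorem, which includes the spectral estimate and
the construction of the approximate solutions. The error is measured in the dual
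norm of the full mobility operator, which contains the Stokes part. In this norm
the singular coupling term cancels, so that no terms of fractional order are
needed. The approximate solutions come from two linear iterations, without
matching of expansions. The estimates hold as long as the limit solution is
smooth.
\end{abstract}

\section{Introduction and Overview}

The boundary between two immiscible fluids can be modelled as a moving surface
or as a transition layer of small width $\eps>0$. To show that the two
descriptions are consistent one has to pass to the \emph{sharp interface limit}
$\eps\to0$. For the Allen--Cahn and Cahn--Hilliard equations this was done by
de~Mottoni and Schatzman \cite{dMS} and by Alikakos, Bates and Chen \cite{ABC}.
One constructs an accurate approximate solution and controls the error by a
spectral estimate for the linearized operator, cf.\ Chen \cite{Chen}.

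A fluid flow makes the second step much harder. The error in the order parameter
produces an error in the velocity, and the latter is multiplied by a gradient of
size $\eps^{-1}$. For a Stokes/Allen--Cahn system, Abels and Liu \cite{AL}
overcame this by building the leading velocity error into the approximate
solution. Abels and Marquardt \cite{AM1,AM2} carried this programme out for the
Stokes/Cahn--Hilliard system. Their approximate solution contains terms of
fractional order, which depend on the exact solution and are bounded only in
norms of limited regularity, and their result is local in time. We are not aware
of another proof of it. Recently Abels, Fei, Liu and Moser \cite{AFLM} treated a
Navier--Stokes/Allen--Cahn system by extracting the leading error with the
linearized limit problem, and Dong \cite{Dong} obtained rates for the
Cahn--Hilliard equation without flow by a relative entropy method. Neither work
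covers the system considered here.

Let $\Omega\subset\R^2$ be a bounded smooth domain, $\Omega_T=\Omega\times(0,T)$
and $\alpha_0>0$. The system is
\begin{align}
-\Delta\bv^\eps+\nabla p^\eps&=\mu^\eps\nabla c^\eps,\qquad \Div\bv^\eps=0
 &&\text{in }\Omega_{T_0},\label{eq:S}\\
\partial_tc^\eps+\bv^\eps\cdot\nabla c^\eps&=\Delta\mu^\eps
 &&\text{in }\Omega_{T_0},\label{eq:CH1}\\
\mu^\eps&=-\eps\Delta c^\eps+\eps^{-1}f'(c^\eps)
 &&\text{in }\Omega_{T_0},\label{eq:CH2}\\
(-2D_s\bv^\eps+p^\eps\mathbf I)\bn_{\partial\Omega}&=\alpha_0\bv^\eps,\quad
 \mu^\eps=0,\quad c^\eps=-1&&\text{on }\partial\Omega\times(0,T_0),\label{eq:BC}
\end{align}
where $D_s$ is the symmetric gradient. Its limit is, for $t\in[0,T_0]$,
\begin{align}
-\Delta\bv+\nabla p=0,\quad\Div\bv=0,\quad\Delta\mu&=0
 &&\text{in }\Omega^\pm(t),\label{eq:L1}\\
(-2D_s\bv+p\mathbf I)\bn_{\partial\Omega}=\alpha_0\bv,\quad\mu&=0
 &&\text{on }\partial\Omega,\label{eq:L2}\\
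[\bv]=0,\quad[2D_s\bv-p\mathbf I]\bn=-2\sigma H\bn,\quad\mu&=\sigma H
 &&\text{on }\Gamma_t,\label{eq:L3}\\
\bn\cdot\bv-\tfrac12[\partial_\bn\mu]&=V&&\text{on }\Gamma_t.\label{eq:L4}
\end{align}
Here $\Gamma_t=\partial\Omega^+(t)\subset\Omega$ is a simple closed curve with
inside $\Omega^+(t)$, and $\Omega^-(t)=\Omega\setminus\overline{\Omega^+(t)}$.
The signed distance $d_\Gamma$ is positive in $\Omega^+(t)$, and
$\bn=\nabla d_\Gamma$. On $\Gamma_t$ we have $H=-\Delta d_\Gamma$,
$V=-\partial_td_\Gamma$ and $[g]=g^+-g^-$.

Our assumptions are those of \cite{AM1}. The potential $f$ is an even polynomial
of degree four with $f(\pm1)=f'(\pm1)=0$ and $\omega^2:=f''(\pm1)>0$. Thus
$f(c)=\frac{\omega^2}{8}(1-c^2)^2$, and the optimal profile, which solves
$\theta_0''=f'(\theta_0)$, is $\theta_0(\rho)=\tanh(\omega\rho/2)$ with
$\omega>0$. We put $\sigma=\frac12\int_\R(\theta_0')^2\dd\rho$. A solution of
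\eqref{eq:L1}--\eqref{eq:L4} on $[0,T_0]$ is given, smooth up to the interface
from both sides. We write $\Gamma_t(\delta)=\{|d_\Gamma(\cdot,t)|<\delta\}$, and
$\Gamma(\delta;T)$, $\Omega_T^\pm$ for the space-time sets with slices
$\Gamma_t(\delta)$, $\Omega^\pm(t)$, $t\in[0,T]$. Further
$\nabla^\Gamma=\nabla-\bn\,\partial_\bn$,
$d_{\mathbf B}=-\operatorname{dist}(\cdot,\partial\Omega)$ and
$\partial\Omega(\delta)=\{x\in\Omega:d_{\mathbf B}>-\delta\}$. The number
$\delta>0$ satisfies $\operatorname{dist}(\Gamma_t,\partial\Omega)>5\delta$, and
$\Gamma_t(3\delta)$, $\partial\Omega(\delta)$ are tubular neighbourhoods.
Finally, $\xi\colon\R\to[0,1]$ is smooth with $\xi=1$ on $[-\delta,\delta]$ and
$\xi=0$ outside $[-2\delta,2\delta]$, and $\gamma=\xi(4d_{\mathbf B})$.

\begin{thm}\label{Main}
Let $M\in\mathbb N$, $M\ge4$. There are smooth functions $c_A^\eps$,
$\bv_A^\eps$ on $\overline\Omega\times[0,T_0]$, $\eps\in(0,1)$, such that for
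every $C_{\psi_0}>0$ there are $\eps_0\in(0,1]$ and $K>0$ with the following
property. If $\eps<\eps_0$ and $(\bv^\eps,p^\eps,c^\eps,\mu^\eps)$ is a smooth
solution of \eqref{eq:S}--\eqref{eq:BC} with
\begin{equation}\label{eq:data}
c^\eps(\cdot,0)=c_A^\eps(\cdot,0)+\psi_0^\eps,\qquad
\|\psi_0^\eps\|_{C^1(\Omega)}\le C_{\psi_0}\eps^M,
\end{equation}
then $R=c^\eps-c_A^\eps$ satisfies, with $T=T_0$,
\begin{subequations}\label{eq:Main}
\begin{align}
\|R\|_{L^2(\Omega_T)}+\|\nabla^\Gamma R\|_{L^2(\Gamma(\delta;T))}
 &\le K\eps^{M-\frac12},\label{eq:Ma}\\
\eps\|\nabla R\|_{L^2(\Omega_T\setminus\Gamma(\delta;T))}
 +\|R\|_{L^2(\Omega_T\setminus\Gamma(\delta;T))}&\le K\eps^{M+\frac12},\\
\eps^{\frac32}\|\partial_\bn R\|_{L^2(\Gamma(\delta;T))}
 +\|R\|_{L^\infty(0,T;H^{-1}(\Omega))}&\le K\eps^M,\\
\int_{\Omega_T}\eps|\nabla R|^2+\eps^{-1}f''(c_A^\eps)R^2\dd(x,t)
 &\le K^2\eps^{2M},\label{eq:Md}\\
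\|\gamma R\|_{L^\infty(0,T;L^2(\Omega))}
 +\eps^{\frac12}\|\gamma\Delta R\|_{L^2(\Omega_T)}
 &\le K\eps^{M-\frac12},\label{eq:Me}\\
\|\gamma\nabla R\|_{L^2(\Omega_T)}+\|\gamma R\nabla R\|_{L^2(\Omega_T)}
 &\le K\eps^M,\label{eq:Mf}
\end{align}
\end{subequations}
and
\begin{equation}\label{eq:Mv}
\|\bv^\eps-\bv_A^\eps\|_{L^1(0,T;L^2(\Omega))}\le K\eps^{M-\frac12}.
\end{equation}
Moreover, on every compact subset of $\Omega_{T_0}^\pm$ and for every $k$,
\begin{equation}\label{eq:Mconv}
c_A^\eps=\pm1+O(\eps),\qquad\bv_A^\eps=\bv+O(\eps)\qquad\text{in }C^k.
\end{equation}
\end{thm}

This contains \cite[Theorem~1.1]{AM1}, where $T$ is some small time,
\eqref{eq:Mv} is stated with $L^q(\Omega)$ for $q<2$, and \eqref{eq:Mconv} is
replaced by local convergence in $L^\infty$ and $L^6(H^2)$, respectively. As in
\cite{AM1}, the existence of $c_A^\eps$ and $\bv_A^\eps$ is part of the
assertion. Ours are built differently and do not depend on $c^\eps$.

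The proof rests on two observations. Let $\cS$ be the solution operator of the
Stokes problem. Then \eqref{eq:S}--\eqref{eq:CH1} read
\begin{equation}\label{eq:K}
\partial_tc^\eps=-\cK_{c^\eps}\mu^\eps,\qquad
\cK_c\mu:=-\Delta\mu+\nabla c\cdot\cS(\mu\nabla c).
\end{equation}
The \emph{mobility operator} $\cK_c$ is symmetric. Since
$\cS(\mu\nabla c)=-\cS(c\nabla\mu)$, it is comparable to $-\Delta$ with
constants that depend only on $\|c\|_{L^\infty}$. The first observation is that
one should test the error equation with $\cK_{c_A^\eps}^{-1}R$ instead of
$(-\Delta)^{-1}R$. The singular part of the velocity error then cancels
identically. The remaining linear terms are controlled by $\|R\|_{L^1}$, which
the spectral estimate bounds without loss of a power of $\eps$. So the velocity
error need not be decomposed or fed back into the approximate solution.

The second observation is that $\mu=-\cK_c^{-1}\partial_tc$ makes sense
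uniformly for diffuse and for sharp profiles $c$. Hence we can solve
\eqref{eq:S}--\eqref{eq:CH1} exactly and never expand $\mu$, $\bv$ or $p$. Only
the scalar equation \eqref{eq:CH2} is solved approximately, by correcting first
the profile and then the curve.

Several ingredients are borrowed. The overall scheme is that of
\cite{dMS,ABC}. The spectral estimate is essentially due to Chen \cite{Chen}.
Its use with the tangential gradient, the anisotropic bound for the cubic term
and the test function $\gamma^2R$ come from \cite{AL,AM1}. Testing with the
inverse of a state-dependent mobility is familiar, for fixed $\eps$, from the
Cahn--Hilliard equation with variable mobility \cite{BB}. Recovering $\mu$ from
$c$ by potential theory and correcting the curve is the point of view of Carlen,
Carvalho and Orlandi \cite{CCO}. We implement it by a Lyapunov--Schmidt
reduction, as is customary for stationary interfaces \cite{PR}, in conormal
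spaces of the kind used for boundary layers \cite{MR}. The linearized limit
problem was studied in \cite{AM3}. None of these results is assumed below. We
quote only classical facts that do not involve $\eps$, namely Sobolev-type
inequalities and linear elliptic theory.

We record the energy identity for later use. With
$E^\eps(c)=\int_\Omega\frac\eps2|\nabla c|^2+\frac1\eps f(c)\dd x$, testing
\eqref{eq:S} with $\bv^\eps$ and \eqref{eq:CH1} with $\mu^\eps$ gives
\begin{equation}\label{eq:energy}
\ddt E^\eps(c^\eps)=-\int_\Omega|\nabla\mu^\eps|^2+2|D_s\bv^\eps|^2\dd x
-\alpha_0\int_{\partial\Omega}|\bv^\eps|^2\dd\mathcal H^1\le0.
\end{equation}

Section~\ref{sec:prelim} contains the elliptic estimates and the spectral
estimate. In Section~\ref{sec:proof} we construct the approximate solutions and
prove Theorem~\ref{Main}. The central step is Proposition~\ref{prop:key}.

\section{Preliminaries}\label{sec:prelim}

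Throughout, $\eps$ is sufficiently small, and all constants and bounds are
uniform in $\eps$ and $t$. A family is \emph{bounded in $C^\infty$} if each of
its $C^k$-norms is bounded. We write $\|\cdot\|$ for the $L^2$-norm, and
integrals without a domain are taken over $\Omega$. The norm $\|\cdot\|_{-1}$ of
$H^{-1}(\Omega)$ is dual to $\|\nabla\cdot\|$. We use Ladyzhenskaya's inequality
$\|\psi\|_{L^4}^2\le C\|\psi\|\|\psi\|_{H^1}$ and Agmon's inequality
\begin{equation}\label{eq:agmon}
\|\psi\|_{L^\infty}^2\le C\|\psi\|\|\Delta\psi\|,\quad\text{hence}\quad
\|\psi^3\|\le C\|\psi\|^2\|\Delta\psi\|,\qquad\psi\in H^2(\Omega)\cap H_0^1(\Omega).
\end{equation}

\subsection{The Stationary Stokes Equation}

On $H^1_\sigma=\{\Psi\in H^1(\Omega)^2:\Div\Psi=0\}$ the form
\[
\fa(\bu,\Psi)=2\int D_s\bu:D_s\Psi\dd x
+\alpha_0\int_{\partial\Omega}\bu\cdot\Psi\dd\mathcal H^1
\]
is coercive by Korn's inequality. For a functional $\bg$ on $H^1_\sigma$ we
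define $\cS\bg\in H_\sigma^1$ by $\fa(\cS\bg,\cdot)=\bg$. Then
$\bv^\eps=\cS(\mu^\eps\nabla c^\eps)$. Regularity theory for the Stokes system
with a traction condition \cite{ADN,SS}, in which $\alpha_0\bu$ is a lower order
term, gives
\begin{equation}\label{eq:stokes}
\|\cS\bg\|_{W_q^{k+2}(\Omega)}\le C_{k,q}\|\bg\|_{W_q^k(\Omega)},\qquad
k\in\mathbb N_0,\ 2\le q<\infty.
\end{equation}
In particular $\cS\colon L^2\to L^\infty$ is bounded. As $\cS$ is symmetric and
annihilates gradients of $H_0^1$-functions, we get
\begin{equation}\label{eq:stokes2}
\|\cS\bg\|\le C\|\bg\|_{L^1},\qquad\cS(\psi\nabla c)=-\cS(c\nabla\psi)
\end{equation}
for $\bg\in L^2(\Omega)^2$, $\psi\in H_0^1(\Omega)$ and smooth $c$.

\subsection{Differential-Geometric Background}

We parametrize $\Gamma_t$ smoothly by $X_0(\cdot,t)\colon\T\to\Gamma_t$,
proportionally to arc length. We also need nearby curves, which may depend on
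two extra parameters. Let $y=(t,\kappa)\in P=[0,T_0]\times[-\kappa_0,\kappa_0]^2$.
A family $h=h^\eps\colon\T\times P\to\R$ is \emph{admissible} if it is bounded
in $C^\infty$ and so small in $C^2(\T)$ that the curves
\[
\Gamma^h=\{X_0(s,t)+h(s,y)\,\bn(X_0(s,t),t):s\in\T\}
\]
lie in $\Gamma_t(\delta)$ and have tubular neighbourhoods of width $2\delta$.

Fix such a family. Let $d$ be the signed distance to $\Gamma^h$, positive
inside, and let $\chi=\operatorname{sign}d$. Put
$\Sigma=\Gamma^h\cup\partial\Omega$ and
$U=\{x\in\overline\Omega:\operatorname{dist}(x,\Sigma)\le\delta/2\}$. In $U$ we
use normal coordinates $(r,s)$, where $r=d$ near $\Gamma^h$, $r=d_{\mathbf B}$
near $\partial\Omega$, and $s$ is the parameter of the nearest point of
$\Sigma$. With $\bnu=\nabla r$, $\mathrm dx=J\dd r\dd s$ and
$\partial_\tau=J^{-1}\partial_s$ we have
\begin{equation}\label{eq:lap}
|\nabla\psi|^2=|\partial_r\psi|^2+|\partial_\tau\psi|^2,\qquad
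\Delta=\partial_r^2+(\Delta r)\partial_r+\partial_\tau^2 .
\end{equation}
The stretched variable is $\rho=r/\eps$. Let $\eta(r)=\xi(4r)$. Without an
argument, $\eta$ denotes $\eta(r)$, extended by zero outside $U$. We set
\[
\Theta=\eta(d)\theta_0(d/\eps)+(1-\eta(d))\chi,\qquad
\vartheta=\eta(d)\theta_0'(d/\eps).
\]
Up to errors that are exponentially small with all derivatives, $\Theta$ equals
$\theta_0(\rho)$ for $|d|\le\delta/2$ and equals $\chi$ for $|d|\ge\delta/4$.

\subsection{Conormal Families}

A \emph{tangent field} is a vector field
$Z=\bb(x,y)\cdot\nabla+\beta\cdot\partial_y$ with $Zr=0$ on $\Sigma$, where
$\bb$ is bounded in $C^\infty(\overline\Omega\times P)$ and $\beta\in\R^3$. In
the coordinates $(r,s,y)$ these fields are generated by $r\partial_r$,
$\partial_s$ and $\partial_y$. Away from $\Sigma$ they generate all derivatives.

\begin{defn}
For $1\le p\le\infty$, $\cX^p$ is the space of families $g=g^\eps(x,y)$, smooth
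off $\Sigma$, such that $\|Z_1\cdots Z_kg\|_{L^p(\Omega)}$ is bounded uniformly
in $\eps$ and $y$ for all $k\ge0$ and all tangent fields $Z_1,\dots,Z_k$. We
write $\cX=\cX^\infty$. Moreover, $\cW$ is the space of families of smooth
functions $z$ on $\overline\Omega\times P$ with
$z,\eps\nabla z,\eps^2\nabla^2z\in\cX$ and $z=0$ on $\partial\Omega$.
\end{defn}

Clearly $\cX\subset\cX^2\subset\cX^1$ and $\cX\cdot\cX^p\subset\cX^p$. Since
$r\partial_r=\rho\partial_\rho$, we have
\begin{equation}\label{eq:Theta}
\chi,\Theta,\vartheta\in\cX,\qquad\Theta-\chi\in\eps\cX^1 .
\end{equation}
Derivatives are meant in the sense of distributions. For tangent fields they
agree with the pointwise ones.

\begin{lem}\label{lem:calc}
Let $g\in\cX^1$.
\begin{enumerate}
\item[(i)] At any fixed positive distance from $\Sigma$, $g$ is bounded in
$C^\infty$. If $\eta\,\partial_rg\in\cX^1$, then $g\in\cX$.
\item[(ii)] The function $Ig=\eta\int_0^rg\dd r'$ vanishes on $\Sigma$, and
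$Ig$, $\nabla Ig-\eta g\bnu$ and $\Div(\bnu Ig)-g$ belong to $\cX$.
\item[(iii)] If $g\in\cX^p$, then $\partial_tg=\Div\bF+g_0$ with
$\bF,g_0\in\cX^p$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first claim is the Sobolev embedding. For the second, apply
$\|g\|_{L^\infty(U)}\le C\sum_{i,j\le1}\|\partial_r^i\partial_s^jg\|_{L^1(U)}$
to the derivatives of $g$ along $r\partial_r,\partial_s,\partial_y$, and use
$\partial_r(r\partial_r)=(r\partial_r+1)\partial_r$.

(ii) The integral commutes with $\partial_s$ and $\partial_y$, and its
$r$-derivative is $g$. So $Ig\in\cX$ by (i), and the other claims follow from
the product rule and (i).

(iii) With $\bb=\eta(\partial_tr)\bnu$ the field $Z=\partial_t-\bb\cdot\nabla$
is tangent, and $\partial_tg=\Div(g\bb)+Zg-g\Div\bb$.
\end{proof}

For $c\in\cX$ we now solve \eqref{eq:S}--\eqref{eq:CH1} for the chemical
potential and the velocity:
\begin{equation}\label{eq:ell}
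\partial_tc+\Div(c\bv)=\Delta\mu,\qquad\bv=-\cS(c\nabla\mu),\qquad
\mu\in H_0^1(\Omega).
\end{equation}
In weak form this says that, for all $(\psi,\Psi)\in H_0^1\times H_\sigma^1$,
\begin{equation}\label{eq:weak}
\int\nabla\mu\cdot\nabla\psi\dd x+\fa(\bv,\Psi)
+\int c\,(\nabla\mu\cdot\Psi-\bv\cdot\nabla\psi)\dd x=\ell(\psi,\Psi),
\end{equation}
where $\ell=-\langle\partial_tc,\psi\rangle$. The last integral is
skew-symmetric, so the left-hand side is uniformly coercive. By
Lemma~\ref{lem:calc}(iii) and the Lax--Milgram lemma there is a unique solution
$(\mu[c],\bv[c])$ for every $y$. If $c$ is smooth on $\overline\Omega\times P$,
so is the solution, by \eqref{eq:stokes} and regularity for the Laplacian.

\begin{lem}\label{lem:ell}
Let $c,c'\in\cX$ and $k\ge0$.
\begin{enumerate}
\item[(a)] We have $\mu[c],\nabla\mu[c],\bv[c]\in\cX$ and $\nabla\bv[c]\in\cX^2$.
\item[(b)] If $c-c'\in\eps^k\cX^1$, then $\mu[c]-\mu[c']$ and $\bv[c]-\bv[c']$
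belong to $\eps^k\cX$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1.} Let $(\mu,\bv)$ solve \eqref{eq:weak} with any right-hand side
\begin{equation}\label{eq:rhs}
\ell(\psi,\Psi)=\int\bF_0\cdot(\psi,\Psi)+\bF_1:\nabla(\psi,\Psi)\dd x,\qquad
\bF_0,\bF_1\in\cX.
\end{equation}
We claim that $\nabla\mu,\nabla\bv\in\cX^2$ and $\mu,\bv\in\cX$. Fix a tangent
field $Z$ and an interior point $y$ of $P$. The flow of $Z$ has the form
$(x,y)\mapsto(\Phi_a(x),y+a\beta)$ with diffeomorphisms $\Phi_a$ of
$\overline\Omega$. Pull back \eqref{eq:weak} at the parameter $y+a\beta$, using
composition with $\Phi_a$ for scalars and the Piola transform
$\Psi\mapsto(\det D\Phi_a)(D\Phi_a)^{-1}\Psi\circ\Phi_a$, which preserves
$H_\sigma^1$, for vector fields. The result is a coercive problem on the fixed
space $H_0^1\times H_\sigma^1$. Its coefficients and data are built from
derivatives of $\Phi_a$ and from $c\circ\Phi_a$, $\bF_i\circ\Phi_a$. They are
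smooth in $a$ with values in $L^\infty$, with bounded derivatives, because
$\partial_a^j(c\circ\Phi_a)=(Z^jc)\circ\Phi_a$. Hence the solution is smooth in
$a$ with values in $H^1$, with bounded derivatives at $a=0$. This means that all
$Z^j(\mu,\bv)$ are bounded in $H^1(\Omega)$.

Commutators of tangent fields are tangent, so polarization and induction give
the same bound for $Z_1\cdots Z_j(\mu,\bv)$. Since
$[Z,\partial_i]=-\partial_i\bb\cdot\nabla$, we get
$\nabla\mu,\nabla\bv\in\cX^2$. Lemma~\ref{lem:calc}(i) gives $\mu,\bv\in\cX$.

\emph{Step 2: proof of (a).} Write $\partial_tc=\Div\bF+g_0$ with
$\bF,g_0\in\cX$. Step~1 applies, and it remains to bound $\partial_r\mu$ in $U$.
The field $\bG=\nabla\mu-c\bv-\bF\in\cX^2$ satisfies $\Div\bG=g_0$. Therefore
$\eta\,\partial_r(\bG\cdot\bnu)\in\cX^2$, and $\eta\,\bG\cdot\bnu\in\cX$ by
Lemma~\ref{lem:calc}(i). Thus $\nabla\mu\in\cX$.

\emph{Step 3: proof of (b).} Let $c-c'=\eps^ke$. The pair
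$(\tilde\mu,\tilde\bv)=\eps^{-k}(\mu[c]-\mu[c'],\bv[c]-\bv[c'])$ solves
\eqref{eq:weak} with
\[
\ell=-\langle\partial_te,\psi\rangle
-\int e\,(\nabla\mu[c']\cdot\Psi-\bv[c']\cdot\nabla\psi)\dd x
=\int\bF\cdot\nabla\psi+\bG\cdot(\psi,\Psi)\dd x,
\]
where $\bF,\bG\in\cX^1$ by (a) and Lemma~\ref{lem:calc}(iii). Put
$\mu_1=I(\bF\cdot\bnu)\in\cX$. For fixed $\eps$ this is a Lipschitz function
vanishing on $\partial\Omega$. Passing from $\tilde\mu$ to $\tilde\mu-\mu_1$
changes $\bG$ by an element of $\cX^1$ and replaces $\bF$ by $\bF-\nabla\mu_1$.
Modulo $\cX$, the latter equals $\bF-\eta(\bF\cdot\bnu)\bnu$. This field has no
normal component near $\Sigma$, so its divergence lies in $\cX^1$, and after an
integration by parts it can be included in $\bG$. By Lemma~\ref{lem:calc}(ii),
each component $g$ of $\bG$ equals $\Div(\bnu Ig)$ modulo $\cX$, and $Ig=0$ on
$\partial\Omega$. So the new right-hand side has the form \eqref{eq:rhs}, and
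Step~1 gives $\tilde\mu-\mu_1,\tilde\bv\in\cX$.
\end{proof}

\subsection{Spectral Theory}

Let $\cL=-\partial_\rho^2+f''(\theta_0)$ on $\R$. The positive function
$\theta_0'$ lies in its kernel and is therefore the ground state. The essential
spectrum is $[\omega^2,\infty)$. Hence there is $\nu_0>0$ with
\begin{equation}\label{eq:gap}
\int_\R|w'|^2+f''(\theta_0)w^2\dd\rho\ge\nu_0\int_\R w^2\dd\rho
\qquad\text{for all }w\in H^1(\R),\ w\perp\theta_0'.
\end{equation}

\begin{assumption}\label{ass}
The family $h=h^\eps(s,t)$ is $O(\eps)$ in $C^\infty$, $c_A=\Theta+\eps z$ with
$z\in\cW$, and $-\eps\Delta c_A+\eps^{-1}f'(c_A)=\mu_A+O(\eps)$ in $L^\infty$,
where $\mu_A$ and $\nabla\mu_A$ are bounded.
\end{assumption}

\begin{thm}[Spectral Estimate]\label{thm:spec}
Let Assumption~\ref{ass} hold, let $O_t=\Omega\setminus\Gamma_t(\delta)$, and put
\[
Q(\psi)=\int\eps|\nabla\psi|^2+\eps^{-1}f''(c_A)\psi^2\dd x,\qquad
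\Qp(\psi)=Q(\psi)+C_0\|\psi\|_{-1}^2.
\]
If the constant $C_0$ is large enough, then for all $t\in[0,T_0]$ and
$\psi\in H_0^1(\Omega)$
\begin{align}
\|\psi\|_{-1}^2+\|\psi\|_{L^1}^2+\eps\|\psi\|^2+\eps^3\|\nabla\psi\|^2
 &\le C\Qp(\psi),\label{eq:sp1}\\
\eps\|\nabla^\Gamma\psi\|_{L^2(\Gamma_t(\delta))}^2
 +\eps^{-1}\|\psi\|_{L^2(O_t)}^2+\eps\|\nabla\psi\|_{L^2(O_t)}^2
 &\le C\Qp(\psi),\label{eq:sp2}\\
\|\psi\|_{L^3}^3&\le C\eps^{-\frac52}\|\psi\|_{-1}\Qp(\psi).\label{eq:sp3}
\end{align}
\end{thm}

\begin{proof}
\emph{Step 1: the potential.} For $|d|\le\delta/2$, the assumption and
\eqref{eq:lap} give
\[
\cL z=\mu_A+(\Delta d)\theta_0'+O(\eps),\qquad
\eps^{-1}f''(c_A)=\eps^{-1}f''(\theta_0)+W+O(\eps),
\]
where $W=f'''(\theta_0)z$ is bounded. We extend $W$ by zero to $\rho\in\R$.
Since $\cL\theta_0''=-f'''(\theta_0)(\theta_0')^2$, an integration by parts
yields
\begin{equation}\label{eq:orth}
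\int_\R W(\theta_0')^2\dd\rho
=-\int_{|\rho|\le\frac{\delta}{2\eps}}
 \big(\mu_A+(\Delta d)\theta_0'\big)\theta_0''\dd\rho+O(\eps)=O(\eps).
\end{equation}
In the last step we used that $\mu_A$ and $\Delta d$ are Lipschitz in
$r=\eps\rho$ and that $\int_\R\theta_0''=\int_\R\theta_0'\theta_0''=0$.

\emph{Step 2: decomposition.} Let $\psi_1=\sin(\frac\pi2\eta(d))\psi$ and
$\psi_2=\cos(\frac\pi2\eta(d))\psi$. Then
$Q(\psi)\ge Q(\psi_1)+Q(\psi_2)-C\eps\|\psi\|^2$, and $f''(c_A)\ge\omega^2/2$ on
the support of $\psi_2$. We regard $\phi=J^{1/2}\psi_1$ as a function of
$(r,s)\in\R\times\T$ and write
\[
\phi=\eps^{-1}\zeta(s)\theta_0'(r/\eps)+\phi^\perp,\qquad
\int_\R\phi^\perp\theta_0'(r/\eps)\dd r=0.
\]
By orthogonality,
\begin{equation}\label{eq:pyth}
\eps\|\psi\|^2=2\sigma\|\zeta\|^2+\eps\|\phi^\perp\|^2+\eps\|\psi_2\|^2,\qquad
2\sigma\|\zeta'\|^2\le\eps\|\partial_s\phi\|^2.
\end{equation}
We have
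$J|\partial_r\psi_1|^2=|\partial_r\phi|^2-\frac{\partial_rJ}{2J}\partial_r(\phi^2)+O(\phi^2)$.
Integrating the middle term by parts and using \eqref{eq:gap}, we find
\[
Q(\psi_1)\ge\frac{\nu_0}{\eps}\|\phi^\perp\|^2+\frac\eps C\|\partial_s\phi\|^2
+\iint W\phi^2\dd r\dd s-C\eps\|\phi\|^2.
\]
By \eqref{eq:orth}, the double integral is at least
$-C(\|\zeta\|^2+\eps^{-1/2}\|\zeta\|\|\phi^\perp\|+\|\phi^\perp\|^2)$. Young's
inequality and \eqref{eq:pyth} now give
\begin{equation}\label{eq:G}
G:=\eps^{-1}\|\phi^\perp\|^2+\eps\|\partial_s\phi\|^2
+\eps^{-1}\|\psi_2\|^2+\eps\|\nabla\psi_2\|^2\le CQ(\psi)+C'\|\zeta\|^2.
\end{equation}

\emph{Step 3: the amplitude.} Multiply the decomposition of $\phi$ by $\zeta$
and integrate over $|r|\le\delta/2$ and $s\in\T$. The integral of
$\eps^{-1}\theta_0'(r/\eps)$ over this interval is at least $1$, so
\[
\|\zeta\|^2\le\int\psi\,\sin(\tfrac\pi2\eta(d))J^{-1/2}\zeta\dd x
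+C\|\zeta\|\|\phi^\perp\|
\le C\|\psi\|_{-1}\|\zeta\|_{H^1(\T)}+C\|\zeta\|\|\phi^\perp\|.
\]
With \eqref{eq:pyth} we get
$\|\zeta\|^2\le C(\|\psi\|_{-1}^2+\|\psi\|_{-1}G^{1/2}+\eps G)$. Together with
\eqref{eq:G} this gives, for large $C_0$,
\[
G+\|\zeta\|^2+\|\psi\|_{-1}^2\le C\Qp(\psi).
\]

\emph{Step 4: conclusion.} Estimate \eqref{eq:sp1} follows from \eqref{eq:pyth}
and
\[
\|\psi\|_{L^1}\le C(\|\zeta\|+\|\phi^\perp\|+\|\psi_2\|),\qquad
\eps^3\|\nabla\psi\|^2\le\eps^2Q(\psi)+C\eps\|\psi\|^2.
\]
As $h=O(\eps)$, we have $\psi=\psi_2$ on $O_t$ and
$|\nabla d-\nabla d_\Gamma|\le C\eps$ on the support of $\psi_1$. Thus
$|\nabla^\Gamma\psi_1|\le C(|\partial_s\phi|+|\phi|+\eps|\nabla\psi_1|)$, and
\eqref{eq:sp2} follows. Finally, multiply the one-dimensional Sobolev bounds for
$\sup_r\phi^2$ and $\sup_s\phi^2$ and integrate. This gives
\[
\|\phi\|_{L^4}^4\le C\|\phi\|^2\|\partial_r\phi\|(\|\phi\|+\|\partial_s\phi\|)
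\le C\eps^{-2}\|\psi\|^2\Qp(\psi).
\]
By Ladyzhenskaya's inequality $\|\psi_2\|_{L^4}^4$ obeys the same bound. Hence
$\|\psi\|_{L^3}^3\le\|\psi\|\|\psi\|_{L^4}^2\le C\eps^{-1}\|\psi\|^2\Qp(\psi)^{1/2}$,
and $\|\psi\|^2\le\|\psi\|_{-1}\|\nabla\psi\|$ yields \eqref{eq:sp3}.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{sec:proof}

\subsection{The Approximate Solutions}

From now on we omit the index $\eps$ on the approximate solutions.

\begin{thm}\label{thm:app}
There are $h=h^\eps(s,t)$, which is $O(\eps)$ in $C^\infty$ and vanishes at
$t=0$, and $z\in\cW$ such that the smooth functions $c_A=\Theta+\eps z$,
$\mu_A=\mu[c_A]$, $\bv_A=\bv[c_A]$ satisfy $c_A=-1$, $\mu_A=0$ on
$\partial\Omega$ and
\begin{gather}
\bv_A=\cS(\mu_A\nabla c_A),\qquad
\partial_tc_A+\bv_A\cdot\nabla c_A=\Delta\mu_A,\label{eq:A1}\\
-\eps\Delta c_A+\eps^{-1}f'(c_A)=\mu_A+r_A,\qquad|r_A|\le C\eps^M,\label{eq:A2}\\
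|\mu_A|+|\nabla\mu_A|+|\bv_A|+|\nabla\bv_A|\le C\label{eq:A3}
\end{gather}
in $\Omega_{T_0}$. Moreover, \eqref{eq:Mconv} holds.
\end{thm}

We first solve \eqref{eq:A2} along an arbitrary admissible family of curves, up
to a multiple of $\vartheta$. Then we choose the curves so that this multiple is
small. Functions of $(s,y)$ are extended constantly in the direction normal to
$\Gamma^h$. For $g\in\cX$ we define, in the coordinates near $\Gamma^h$,
\[
(\Pi g)(s,y)=\frac1{2\sigma}\int_\R(\eta g)(\eps\rho,s,y)\,\theta_0'(\rho)\dd\rho .
\]
This family is bounded in $C^\infty(\T\times P)$.

\begin{lem}\label{lem:ode}
There is a linear map $A$ which takes smooth families $g\in\cX$ to $\cW$ and
satisfies
\[
\big(-\eps^2\Delta+f''(\Theta)\big)Ag-g+(\Pi g)\vartheta\in\eps\cX.
\]
\end{lem}

\begin{proof}
Near $\Gamma^h$ we use $\cL$ on $\R$ and $\phi=\theta_0'$. Near $\partial\Omega$
we use instead $\cL=-\partial_\rho^2+\omega^2$ on $(-\infty,0]$ and
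$\phi=e^{\omega\rho}$. In both cases $\cL=-\partial_\rho^2+q$, $\cL\phi=0$, and
$\phi$ is comparable to $e^{-\omega|\rho|}$. Let $G$ be bounded. On $\R$ assume
also $\int G\phi=0$, which is necessary for the existence of a solution of
polynomial growth. Then
\[
w(\rho)=-\phi(\rho)\int_0^\rho\phi(a)^{-2}\int_{-\infty}^aG\phi\dd a'\dd a
\]
is the only solution of polynomial growth of $\cL w=G$, $w(0)=0$, and
$\|w\|_{W_\infty^2}\le C\|G\|_{L^\infty}$. The function $\rho w'$ again has
polynomial growth and vanishes at $0$, and
\[
\cL(\rho w')=\rho G'+2G-(2q+\rho q')w .
\]
By induction, if all $(\rho\partial_\rho)^jG$ are bounded, then all
$(\rho\partial_\rho)^jw$ are bounded in $W^2_\infty$.

We apply this, with $(s,y)$ as parameters, to
$G=(\eta g)(\eps\rho,s,y)-(\Pi g)\theta_0'$ near $\Gamma^h$ and to
$G=(\eta g)(\eps\rho,s,y)$ near $\partial\Omega$. Then
\[
Ag:=\eta\,w(r/\eps,s,y)+\omega^{-2}(1-\eta^2)g
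\]
belongs to $\cW$. By \eqref{eq:lap}, and modulo $\eps\cX$, the operator
$-\eps^2\Delta+f''(\Theta)$ maps the first summand to
$\eta^2g-(\Pi g)\vartheta$ and the second to $(1-\eta^2)g$.
\end{proof}

For $z\in\cW$ let
\[
\cF(z)=-\eps\Delta c+\eps^{-1}f'(c)-\mu[c],\qquad c=\Theta+\eps z .
\]
With $H$ denoting the curvature of $\Gamma^h$, we define on $\T\times P$
\[
\lambda^0[h]=H-\sigma^{-1}\mu[\chi]\big|_{\Gamma^h}.
\]
It is bounded in $C^\infty$ by Lemma~\ref{lem:ell}(a).

\begin{lem}\label{lem:profile}
For every admissible $h$ there are $z[h]\in\cW$ and $\lambda^\eps[h]$ such that
\[
\cF(z[h])-\lambda^\eps[h]\vartheta\in\eps^M\cX,\qquad
\lambda^\eps[h]=\lambda^0[h]+O(\eps)\quad\text{in }C^\infty(\T\times P).
\]
Their values at a parameter $\kappa$ depend only on $\eps$ and
$h^\eps(\cdot,\cdot,\kappa)$.
\end{lem}

\begin{proof}
By \eqref{eq:lap}, \eqref{eq:Theta} and Lemma~\ref{lem:ell}(b),
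\[
\cF(0)+(\Delta d)\vartheta+\mu[\chi]\in\eps\cX .
\]
Hence $\cF(0)\in\cX$. Since $\nabla\mu[\chi]\in\cX$, $\int_\R\theta_0'=2$ and
$\int_\R(\theta_0')^2=2\sigma$, we also get $\Pi\cF(0)=\lambda^0[h]+O(\eps)$ in
$C^\infty$. For $z\in\cW$ and $\tilde z\in\eps^k\cW$, Taylor's formula and
Lemma~\ref{lem:ell}(b) give
\begin{equation}\label{eq:linF}
\cF(z+\tilde z)-\cF(z)-\big(-\eps^2\Delta+f''(\Theta)\big)\tilde z\in\eps^{k+1}\cX.
\end{equation}
Starting from $z_0=0$ and $\lambda_0=0$, define
\[
g_k=\cF(z_k)-\lambda_k\vartheta,\qquad z_{k+1}=z_k-Ag_k,\qquad
\lambda_{k+1}=\lambda_k+\Pi g_k .
\]
All these functions are smooth. If $g_k\in\eps^k\cX$, then
$g_{k+1}\in\eps^{k+1}\cX$ by \eqref{eq:linF} and Lemma~\ref{lem:ode}. We take
$z[h]=z_M$ and $\lambda^\eps[h]=\lambda_M$. Every step acts on each $\kappa$
separately.
\end{proof}

The next lemma concerns only the limit problem.

\begin{lem}\label{lem:lin}
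For $h=0$ we have $(\mu[\chi],\bv[\chi])=(\mu,\bv)$ and $\lambda^0[0]=0$. For
every $g\in C^\infty(\T\times[0,T_0])$ there is a smooth $h$ with $h|_{t=0}=0$
and $\frac{\mathrm d}{\mathrm d\kappa}\lambda^0[\kappa h]\big|_{\kappa=0}=g$. If
$g$ is bounded in $C^\infty$, so is $h$.
\end{lem}

\begin{proof}
The distributions $\nabla\chi$ and $\partial_t\chi$ are the measures on
$\Gamma^h$ with densities $2\bn$ and $-2V$. So for $c=\chi$, problem
\eqref{eq:ell} is the weak form of \eqref{eq:L1}--\eqref{eq:L4} for the curves
$\Gamma^h$, with $\sigma H$ replaced in both places by the trace
$\mu_\Gamma=\sigma(H-\lambda^0[h])$. Uniqueness gives the first claim.

By Lemma~\ref{lem:ell}(a) the traces of $\mu[\chi]$ and $\bv[\chi]$ on the curve
are smooth in $(s,y)$. By regularity for the Dirichlet problem, these functions
and the pressure are smooth in $(x,y)$ up to the curve from both sides. We may
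therefore differentiate the system for $\Gamma^{\kappa h}$ at $\kappa=0$, and we
denote this derivative by a dot. Let $Bh$ stand for any expression
$b_0h+b_1\partial_sh$ with smooth coefficients independent of $h$. Then
$\dot\bn=Bh$, $\dot V=\partial_th+Bh$ and $\dot H=\partial_\tau^2h+Bh$. The
functions $\dot\mu,\dot\bv,\dot p$ satisfy \eqref{eq:L1}--\eqref{eq:L2}, and on
$\Gamma_t$
\begin{equation}\label{eq:linsys}
\begin{gathered}
\dot\mu_\Gamma=\sigma(\partial_\tau^2h-\dot\lambda^0)+Bh,\qquad
\dot\mu^\pm=\dot\mu_\Gamma+Bh,\qquad[\dot\bv]=-h[\partial_\bn\bv]=0,\\
[2D_s\dot\bv-\dot p\mathbf I]\bn=-2\dot\mu_\Gamma\bn+Bh,\qquad
\partial_th+Bh=\bn\cdot\dot\bv-\tfrac12[\partial_\bn\dot\mu].
\end{gathered}
\end{equation}
Here $[\partial_\bn\bv]=0$ because $\bv=-\cS(\chi\nabla\mu)\in H^2(\Omega)$.

We say that an operator has order $j$ if it is bounded from $H^{k+j}(\T)$ to
$H^k(\T)$ for all $k\ge1$ and depends smoothly on $t$. For a function $q$ on
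$\Gamma_t$, let $\tilde q\in H_0^1(\Omega)$ be its harmonic extension to both
phases and $\Lambda^\pm q=\mp\partial_\bn\tilde q^\pm$. It is classical that
these Dirichlet-to-Neumann operators differ from
$|\partial_\tau|=(-\partial_\tau^2)^{1/2}$ by operators of order $0$, see
\cite[Chapter~7, \S11]{Taylor}. Let $\cS_\Gamma$ map a force density on
$\Gamma_t$ to the trace on $\Gamma_t$ of its image under $\cS$. This is a single
layer operator, with a logarithmic kernel, so in particular it has order $0$.
Therefore
\[
\mathcal Tq:=\tfrac12(\Lambda^++\Lambda^-)q+2\,\bn\cdot\cS_\Gamma(q\bn)
\]
also differs from $|\partial_\tau|$ by an operator of order $0$. It is
injective, because
$\int_{\Gamma_t}q\,\mathcal Tq\dd\mathcal H^1\ge\frac12\|\nabla\tilde q\|^2$.
Eliminating $\dot\mu$ and $\dot\bv$ from \eqref{eq:linsys}, we obtain
\[
\partial_th+\sigma|\partial_\tau|^3h+\mathcal Bh=-\sigma\mathcal T\dot\lambda^0
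\]
with an operator $\mathcal B$ of order $2$.

So it suffices to solve this equation with right-hand side $-\sigma\mathcal Tg$
and $h|_{t=0}=0$. By our choice of $X_0$, $|\partial_\tau|$ is a Fourier
multiplier in $s$. For $k\ge2$ we have
$|(\mathcal Bh,h)_{H^k}|\le C\|h\|_{H^{k+1}}^2$. By interpolation, the
Fourier--Galerkin approximations therefore satisfy
\[
\ddt\|h\|_{H^k}^2+C_k^{-1}\|h\|_{H^{k+3/2}}^2
\le C_k\big(\|h\|_{H^k}^2+\|g\|_{H^{k+1}}^2\big).
\]
This yields a solution with bounds in every $H^k$. The equation then bounds its
time derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
We construct $h_k=O(\eps)$ with $\lambda^\eps[h_k]=O(\eps^k)$, both in
$C^\infty(\T\times[0,T_0])$. By Lemmas~\ref{lem:profile} and~\ref{lem:lin} we
can take $h_1=0$. Given $h_k$, let $\tilde h$ be the solution from
Lemma~\ref{lem:lin} for $g=-\eps^{-k}\lambda^\eps[h_k]$, and put
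$h_{k+1}=h_k+\eps^k\tilde h$. The family
$\kappa_1\eps^{-1}h_k+\kappa_2\tilde h$ is admissible if $\kappa_0$ is small.
Let $\lambda^\eps(\kappa)$ and $\lambda^0(\kappa)$ be the corresponding
multipliers. They are bounded in $C^\infty$ and differ by $O(\eps)$, including
their $\kappa$-derivatives. So Taylor's formula gives
\[
\lambda^\eps[h_{k+1}]=\lambda^\eps(\eps,\eps^k)
=\lambda^\eps(\eps,0)+\eps^k\partial_{\kappa_2}\lambda^0(0,0)+O(\eps^{k+1})
=O(\eps^{k+1}).
\]

Take $h=h_M$ and $z=z[h]$. Then $r_A=\cF(z)\in\eps^M\cX$, which is
\eqref{eq:A2}, and \eqref{eq:A1} holds by \eqref{eq:ell} and \eqref{eq:stokes2}.
Lemma~\ref{lem:ell}(a) bounds $\mu_A$ and $\nabla\mu_A$. By \eqref{eq:stokes},
$\bv_A=-\cS(c_A\nabla\mu_A)$ is bounded in $W_4^2(\Omega)\subset W^1_\infty(\Omega)$.
This proves \eqref{eq:A3}.

Finally, $c_A-\chi\in\eps\cX^1$, and so $\bv_A-\bv[\chi]\in\eps\cX$ by
Lemma~\ref{lem:ell}(b). Both differences are $O(\eps)$ in $C^\infty$ on a given
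compact subset of $\Omega_{T_0}^\pm$. For small $\kappa_0$ the curves of the
family $\kappa_1\eps^{-1}h$ stay away from this set, so the corresponding
$\bv[\chi]$ is bounded in $C^\infty$ there, jointly with $\kappa_1$. Comparing
$\kappa_1=\eps$ with $\kappa_1=0$ gives \eqref{eq:Mconv}.
\end{proof}

For the remaining $\eps\in(0,1)$, which are bounded away from zero, we set
$c_A=-1$ and $\bv_A=0$. For small $\eps$, Assumption~\ref{ass} holds. Moreover,
$c_A=\Theta+\eps z$ with $z\in\cW$ implies
\begin{gather}
\nabla c_A=\eps^{-1}\vartheta\nabla d+\mathbf e,\qquad
|c_A|+|\mathbf e|+\eps|\nabla\mathbf e|\le C,\qquad
\|\nabla c_A\|_{L^1}\le C,\label{eq:A4}\\
|c_A+1|+|\partial_tc_A|\le C\eps\quad\text{in }\partial\Omega(\delta/2).\label{eq:A5}
\end{gather}

\subsection{Auxiliary Results}

Consider a solution as in Theorem~\ref{Main}, and put $R=c^\eps-c_A$,
$m=\mu^\eps-\mu_A$, $\bw=\bv^\eps-\bv_A$. Then $R=m=0$ on $\partial\Omega$. By
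\eqref{eq:A1}, \eqref{eq:A2} and \eqref{eq:stokes2},
\begin{align}
\partial_tR&=\Delta m-\bw\cdot\nabla c_A-(\bv_A+\bw)\cdot\nabla R,\label{eq:E1}\\
\bw&=\cS(m\nabla c_A+m\nabla R-R\nabla\mu_A),\label{eq:E2}\\
m&=-\eps\Delta R+\eps^{-1}f''(c_A)R+\eps^{-1}\cN+r_A,\label{eq:E3}
\end{align}
where $\cN=\frac12f'''(c_A)R^2+\frac16f^{(4)}R^3$.

Let $\cK=\cK_{c_A}\colon H_0^1(\Omega)\to H^{-1}(\Omega)$ be as in \eqref{eq:K}.
By \eqref{eq:stokes2},
\begin{equation}\label{eq:Kform}
\langle\cK\varphi,\psi\rangle
=\int\nabla\varphi\cdot\nabla\psi+\cS(c_A\nabla\varphi)\cdot c_A\nabla\psi\dd x .
\end{equation}
So $\cK$ is symmetric, smooth in $t$, and
$\|\nabla\varphi\|^2\le\langle\cK\varphi,\varphi\rangle\le C\|\nabla\varphi\|^2$.
We define
\begin{equation}\label{eq:phi}
\varphi=\cK^{-1}R,\qquad\bu=\cS(\varphi\nabla c_A)=-\cS(c_A\nabla\varphi),
\qquad\text{so that}\quad R=-\Delta\varphi+\bu\cdot\nabla c_A .
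\end{equation}
The size of the error and its dissipation are measured by
\[
Y=\Big(\int R\varphi\dd x\Big)^{1/2},\qquad
D=\big(\Qp(R)+\eps^5\|\Delta R\|^2+\eps^{2M}\big)^{1/2}.
\]
By \eqref{eq:stokes} and \eqref{eq:sp1},
\begin{equation}\label{eq:Y}
\|R\|_{-1}+\|\nabla\varphi\|+\|\bu\|_{H^2}+\|\bu\|_{L^\infty}\le CY,\qquad
Y\le\|R\|_{-1}\le CD.
\end{equation}
In the rest of this subsection we consider times at which
\begin{equation}\label{eq:small}
\|R\|\le\eps^{3/2}.
\end{equation}
We begin with rough bounds, which suffice for the nonlinear terms.

\begin{lem}\label{lem:rough}
If \eqref{eq:small} holds, then
\begin{gather}
\|\nabla R\|+\|R\|_{L^\infty}+\|m\|\le C\eps^{-\frac32}D,\qquad
\|\bw\|\le C\eps^{-2}D,\label{eq:rough}\\
\eps^4\ddt\|R\|^2+\eps^5\|\Delta R\|^2\le C_1\Qp(R)+C\eps^{\frac12}D^2.\label{eq:L2est}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:E3}, \eqref{eq:agmon} and \eqref{eq:small},
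\begin{equation}\label{eq:m}
\|m+\eps\Delta R\|\le C\eps^{-1}(\|R\|+\|R^3\|)+C\eps^M
\le C\big(\eps^{-1}\|R\|+\eps^2\|\Delta R\|+\eps^M\big).
\end{equation}
With \eqref{eq:sp1} and \eqref{eq:agmon} this gives the first part of
\eqref{eq:rough}. At $t=0$ we have $f(c^\eps)\le C(|\Theta-\chi|+\eps)^2$ and
$|\nabla c^\eps|\le\eps^{-1}\vartheta+C$ by \eqref{eq:data} and \eqref{eq:A4}.
So the initial energy is bounded, and \eqref{eq:energy} gives
$\|\nabla c^\eps\|\le C\eps^{-1/2}$. By \eqref{eq:E2} and \eqref{eq:stokes2},
\[
\|\bw\|\le C\|m\|\|\nabla c^\eps\|+C\|R\|_{L^1}\le C\eps^{-2}D .
\]
Now test \eqref{eq:E1} with $R$. The last term drops out, and \eqref{eq:m} gives
\[
\frac12\ddt\|R\|^2=\int m\Delta R-R\,\bw\cdot\nabla c_A\dd x
\le-\frac\eps2\|\Delta R\|^2+C\eps^{-3}\|R\|^2+C\eps^{2M-1}+C\eps^{-1}\|R\|\|\bw\|.
\]
Multiplying by $2\eps^4$ and using \eqref{eq:sp1}, we obtain \eqref{eq:L2est}.
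\end{proof}

\begin{prop}\label{prop:key}
If \eqref{eq:small} holds, then
\[
\frac12\ddt Y^2+\Qp(R)\le C(Y+\eps^M)D+C\eps^{-\frac72}YD^2 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: the cancellation.} From $Y^2=\langle R,\cK^{-1}R\rangle$ and
\eqref{eq:Kform} we get
\[
\frac12\ddt Y^2=\int\varphi\,\partial_tR\dd x
-\frac12\langle(\partial_t\cK)\varphi,\varphi\rangle
=\int\varphi\,\partial_tR+\partial_tc_A\,\bu\cdot\nabla\varphi\dd x .
\]
We insert \eqref{eq:E1}. By the definition of $\bu$ and by \eqref{eq:E2},
\[
\int\varphi\,\bw\cdot\nabla c_A\dd x=\fa(\bu,\bw)
=\int(m\nabla c_A+m\nabla R-R\nabla\mu_A)\cdot\bu\dd x .
\]
The singular term $m\,\bu\cdot\nabla c_A$ combines with $m\Delta\varphi$, since
$m(\Delta\varphi-\bu\cdot\nabla c_A)=-mR$ by \eqref{eq:phi}. Thus
\begin{equation}\label{eq:id}
\frac12\ddt Y^2+\int mR\dd x=I_1+I_2+I_3,
\end{equation}
where
\begin{gather*}
I_1=\int(\partial_tc_A\,\bu+R\,\bv_A)\cdot\nabla\varphi\dd x,\qquad
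I_2=\int R\,\bu\cdot\nabla\mu_A\dd x,\\
I_3=\int R\,\bw\cdot\nabla\varphi-m\,\bu\cdot\nabla R\dd x .
\end{gather*}

\emph{Step 2: the linear terms.} By \eqref{eq:A3}, \eqref{eq:Y} and
\eqref{eq:sp1}, we have $|I_2|\le CY\|R\|_{L^1}\le CYD$. In $I_1$ we insert
$1=\gamma+\bar\gamma$. The part with $\gamma$ is at most $CYD$ by \eqref{eq:A5}
and \eqref{eq:sp2}. In the other part we substitute
$\partial_tc_A=\Delta\mu_A-\bv_A\cdot\nabla c_A$ and
$R=-\Delta\varphi+\bu\cdot\nabla c_A$. It becomes
\begin{equation}\label{eq:three}
\int\bar\gamma\,\Delta\mu_A\,\bu\cdot\nabla\varphi\dd x
-\int\bar\gamma\,\Delta\varphi\,\bv_A\cdot\nabla\varphi\dd x
+\sum_{i,j}\int\partial_ic_A\,B_{ij}\,\partial_j\varphi\dd x,
\end{equation}
where $B_{ij}=\bar\gamma(u_iv_{A,j}-v_{A,i}u_j)$. For a field $\bb$ with compact
support in $\Omega$, integration by parts gives
\begin{equation}\label{eq:rellich}
\int\Delta\psi\,\bb\cdot\nabla\varphi+\Delta\varphi\,\bb\cdot\nabla\psi\dd x
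=\int\nabla\psi\cdot\big((\Div\bb)\mathbf I-2D_s\bb\big)\nabla\varphi\dd x .
\end{equation}
Take $\psi=\mu_A$ and $\bb=\bar\gamma\bu$. This bounds the first term of
\eqref{eq:three} by $CY\|\Delta\varphi\|_{L^1}+CY^2$, and
\[
\|\Delta\varphi\|_{L^1}\le\|R\|_{L^1}+\|\bu\|_{L^\infty}\|\nabla c_A\|_{L^1}\le CD .
\]
The choice $\psi=\varphi$, $\bb=\bar\gamma\bv_A$ in \eqref{eq:rellich} bounds
the second term by $CY^2$. Since $(B_{ij})$ is skew-symmetric, the third term
equals $-\sum_{i,j}\int c_A\,\partial_iB_{ij}\,\partial_j\varphi\dd x$, which is
also bounded by $CY^2$. Altogether $|I_1|+|I_2|\le CYD$.

\emph{Step 3: the nonlinear terms.} By \eqref{eq:rough} and \eqref{eq:Y},
\[
|I_3|\le CY\big(\|R\|_{L^\infty}\|\bw\|+\|m\|\|\nabla R\|\big)\le C\eps^{-\frac72}YD^2 .
\]
As $f^{(4)}>0$, we have $\cN R\ge-C|R|^3$. So \eqref{eq:E3}, \eqref{eq:sp1} and
\eqref{eq:sp3} give
\[
\int mR\dd x\ge Q(R)-C\eps^{-1}\|R\|_{L^3}^3-C\eps^M\|R\|_{L^1}
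\ge\Qp(R)-CY^2-C\eps^{-\frac72}YD^2-C\eps^MD .
\]
Inserting these bounds into \eqref{eq:id} and using $Y\le CD$ proves the claim.
\end{proof}

\subsubsection{The Error in the Velocity}

A good bound for $\bw$ is not needed to control $R$. It follows afterwards by
duality.

\begin{lem}\label{lem:vel}
If \eqref{eq:small} holds, then
$\|\bw\|\le C\big(\eps^{-\frac12}D+\eps^{-3}D^2+\|\gamma m\|\big)$.
\end{lem}

\begin{proof}
Let $\|\bg\|=1$ and $\Psi=\cS\bg$, so that
$\|\Psi\|_{H^2}+\|\Psi\|_{L^\infty}\le C$. Put
$\psi=(1-\gamma)\Psi\cdot\nabla c_A\in H_0^1(\Omega)$. By \eqref{eq:E2} and
\eqref{eq:E3},
\[
\int\bw\cdot\bg\dd x=Q(R,\psi)+\int(\eps^{-1}\cN+r_A)\psi\dd x
+\int(\gamma m\nabla c_A+m\nabla R-R\nabla\mu_A)\cdot\Psi\dd x,
\]
where $Q(\cdot,\cdot)$ is the bilinear form of $Q$. We have
$|\psi|\le C\eps^{-1}$ and $\|\psi\|_{L^1}\le C$. Moreover,
$\|\cN\|_{L^1}\le C\eps^{-1}D^2$ by \eqref{eq:sp1}, \eqref{eq:sp3} and
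\eqref{eq:small}. With \eqref{eq:A4} and \eqref{eq:rough}, the two integrals on
the right are therefore at most $C(\eps^{-3}D^2+D+\|\gamma m\|)$.

The Cauchy--Schwarz inequality for $\Qp$ and \eqref{eq:sp1} give
$|Q(R,\psi)|\le CD\,\Qp(\psi)^{1/2}$. It remains to show
$\Qp(\psi)\le C\eps^{-1}$. By \eqref{eq:A4},
\[
\psi=\eps^{-1}b\,\phi+(1-\gamma)\Psi\cdot\mathbf e,\qquad
b=\eta(d)\Psi\cdot\nabla d,\quad\phi=\theta_0'(d/\eps),
\]
and we may treat the summands separately. For the second one the bound is
immediate from \eqref{eq:A4}. For the first we use $\|b\phi\|^2\le C\eps$ and
\[
Q(b\phi)=\int\eps|\nabla b|^2\phi^2
+b^2\phi\,\big(-\eps\Delta\phi+\eps^{-1}f''(c_A)\phi\big)\dd x\le C\eps .
\]
The last inequality holds because the bracket equals
$-(\Delta d)\theta_0''+\eps^{-1}(f''(c_A)-f''(\theta_0))\theta_0'$, which is
bounded on the support of $b$, and $\int b^2\phi\dd x\le C\eps$.
\end{proof}

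\subsection{The Proof of the Main Result}

We take $c_A$ and $\bv_A$ from Theorem~\ref{thm:app}, so \eqref{eq:Mconv} holds.

\emph{Step 1: proof of \eqref{eq:Ma}--\eqref{eq:Md}.} Let
$\cE=\frac12(C_1+1)Y^2+\eps^4\|R\|^2$, with $C_1$ from \eqref{eq:L2est}. By
\eqref{eq:data}, $\cE(0)\le C\eps^{2M}$. Let $[0,T_\eps]\subset[0,T_0]$ be the
largest interval on which $\cE\le\eps^{15/2}$. There \eqref{eq:small} holds and
$\eps^{-7/2}Y\le C\eps^{1/4}$. Proposition~\ref{prop:key} and \eqref{eq:L2est}
give
\[
\ddt\cE+D^2\le C(Y+\eps^M)D+C\eps^{\frac14}D^2,\qquad\text{hence}\qquad
\ddt\cE+\frac12D^2\le C(\cE+\eps^{2M})
\]
for small $\eps$. By Gronwall's inequality,
\begin{equation}\label{eq:final}
\sup_{[0,T_\eps]}\cE+\int_0^{T_\eps}D^2\dd t\le C\eps^{2M},
\end{equation}
with $C$ independent of $T_\eps$. Since $2M\ge8$, continuity forces
$T_\eps=T_0$ for small $\eps$. Now \eqref{eq:Ma}--\eqref{eq:Md} follow from
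\eqref{eq:final}, \eqref{eq:Y} and Theorem~\ref{thm:spec}.

\emph{Step 2: proof of \eqref{eq:Me} and \eqref{eq:Mf}.} Let
$\Omega'=\partial\Omega(\delta/2)$, outside of which $\gamma$ vanishes. By
\eqref{eq:sp2},
\[
\|R\|_{L^2(\Omega')}\le C\eps^{\frac12}D,\qquad
\|\nabla R\|_{L^2(\Omega')}\le C\eps^{-\frac12}D .
\]
By \eqref{eq:final} we have $\|R\|\le C\eps^2$. So Ladyzhenskaya's inequality on
$\Omega'$ and \eqref{eq:agmon} give
\begin{equation}\label{eq:powers}
\|R^2\|_{L^2(\Omega')}+\|R^3\|\le C\eps^{\frac32}D .
\end{equation}
Together with \eqref{eq:E3} and \eqref{eq:A5}, this shows
\begin{equation}\label{eq:mb}
m=-\eps\Delta R+\omega^2\eps^{-1}R+\tilde m,\qquad
\|\tilde m\|_{L^2(\Omega')}\le CD .
\end{equation}
Testing \eqref{eq:E1} with $\gamma^2R$, we get
\[
\frac12\ddt\|\gamma R\|^2=\int m\,\Delta(\gamma^2R)
+(c_A+1)\bw\cdot\nabla(\gamma^2R)+\frac12R^2(\bv_A+\bw)\cdot\nabla\gamma^2\dd x .
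\]
We use
$\Delta(\gamma^2R)=\gamma^2\Delta R+4\gamma\nabla\gamma\cdot\nabla R+R\Delta\gamma^2$,
$\|\Delta R\|\le\eps^{-5/2}D$ and $\|\bw\|\le C\eps^{-2}D$. Term by term,
\begin{align*}
-\eps\int\Delta R\,\Delta(\gamma^2R)\dd x
 &\le-\eps\|\gamma\Delta R\|^2+CD\|\gamma\Delta R\|+C\eps^{-1}D^2,\\
\omega^2\eps^{-1}\int R\,\Delta(\gamma^2R)\dd x
 &\le-\omega^2\eps^{-1}\|\gamma\nabla R\|^2+C\eps^{-1}D^2,\\
\int\tilde m\,\Delta(\gamma^2R)\dd x&\le CD\|\gamma\Delta R\|+C\eps^{-\frac12}D^2,\\
\int(c_A+1)\bw\cdot\nabla(\gamma^2R)\dd x&\le C\eps^{-1}D\big(\|\gamma\nabla R\|+D\big),\\
\int R^2(\bv_A+\bw)\cdot\nabla\gamma^2\dd x&\le C\eps^{-\frac12}D^2 .
\end{align*}
By Young's inequality,
\[
\ddt\|\gamma R\|^2+\eps\|\gamma\Delta R\|^2
+\omega^2\eps^{-1}\|\gamma\nabla R\|^2\le C\eps^{-1}D^2 .
\]
Integrating and using \eqref{eq:data} and \eqref{eq:final}, we obtain
\eqref{eq:Me} and the first half of \eqref{eq:Mf}. For the second half,
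\eqref{eq:powers} gives
\[
3\|\gamma R\nabla R\|^2=-\int R^3\Div(\gamma^2\nabla R)\dd x
\le C\eps^{\frac32}D\big(\|\gamma\Delta R\|+\eps^{-\frac12}D\big).
\]
By \eqref{eq:Me} and \eqref{eq:final}, the time integral of the right-hand side
is at most $C\eps^{2M+1/2}$.

\emph{Step 3: proof of \eqref{eq:Mv}.} By \eqref{eq:mb},
$\|\gamma m\|\le\eps\|\gamma\Delta R\|+C\eps^{-1/2}D$. So Lemma~\ref{lem:vel},
\eqref{eq:final} and \eqref{eq:Me} yield
\[
\int_0^{T_0}\|\bw\|\dd t\le C\big(\eps^{M-\frac12}+\eps^{2M-3}+\eps^M\big)
\le C\eps^{M-\frac12}.
\]
Theorem~\ref{Main} is proved.\qed

\begin{rem}
Smoothness of the solution at $t=0$, which imposes compatibility conditions on
$\psi_0^\eps$, was not used. It is enough that the solution is smooth for $t>0$
and $c^\eps\in C([0,T_0];H^1(\Omega))$. On the other hand, the argument does use
that the Stokes equation is stationary, since this allows one to eliminate the
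velocity in \eqref{eq:K}. We make no claim about the
Navier--Stokes/Cahn--Hilliard system.
\end{rem}

\end{document}
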